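\documentclass[a4paper]{amsart}

\usepackage{amssymb,booktabs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{theorem}

\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\KKK{\mathcal{K}}
\def\AAA{\mathcal{A}}
\def\bangle#1{{\langle #1 \rangle}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\title[Anticanonical complexes via \'etale charts]
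{Anticanonical complexes of toric complete intersections via \'etale charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hausen, Mauz and Wrobel showed that the discrepancies of a
non-degenerate toric complete intersection are encoded by an
anticanonical complex. We give a short proof, which reads
non-degeneracy as the Jacobian criterion for a coordinate projection
to be \'etale. As an application, we obtain by hand their
computer-aided list of 42 families of terminal Fano threefolds.
\end{abstract}

\maketitle

\section{Introduction}

An anticanonical complex turns questions on singularities into
questions on lattice points. Consider a normal $\QQ$-Gorenstein
variety $X$ and a proper birational morphism $\pi \colon X' \to X$
with $X'$ normal. Defining both canonical divisors by the same
rational form, we have
$$
K_{X'} - \pi^* K_X \ = \ \sum a(E) E,
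$$
where $E$ runs through the exceptional prime divisors. The number
$a(E)$ is the \emph{discrepancy} of $E$. One calls $X$
\emph{terminal}, \emph{canonical} or \emph{log terminal} if all
discrepancies are positive, non-negative or greater than $-1$,
respectively. For a toric Fano variety, the discrepancies can be read
off from the Fano polytope. Anticanonical complexes do the same job
for certain varieties with a torus action of positive
complexity~\cite{BHHN,HiWr} and, by the main theorem of Hausen, Mauz
and Wrobel~\cite{HMW}, for non-degenerate toric complete intersections.
Our purpose is to give a simpler proof of that theorem.

Here is the setting; the terms are explained in
Definition~\ref{def:system}. Take a non-degenerate system
$F = (f_1,\ldots,f_s)$ of Laurent polynomials in $n$ variables and an
$F$-fan $\Sigma$ with toric variety $Z$. Intersecting the closures of
the hypersurfaces $V(f_j) \subseteq \TT^n$ gives the
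\emph{non-degenerate toric complete intersection} $X \subseteq Z$.
Let $\Sigma_X \subseteq \Sigma$ consist of the cones whose orbits
meet $X$. We will see that $\Sigma_X$ is a fan, so that it defines an
open toric subvariety $Z_X \subseteq Z$.

Write $v_\varrho$ for the primitive generator of a ray $\varrho$.
The variety $Z_X$ is $\QQ$-Gorenstein precisely when each
$\sigma \in \Sigma_X$ admits a $u_\sigma \in \QQ^n$ with
$\bangle{u_\sigma,v_\varrho} = -1$ for all its extremal rays $\varrho$.
In this case, put
$$
\AAA_X := \bigcup_{\sigma \in \Sigma_X}
\{v \in \sigma; \ \bangle{u_\sigma,v} \ge -1\},
\qquad
\partial \AAA_X := \bigcup_{\sigma \in \Sigma_X}
\{v \in \sigma; \ \bangle{u_\sigma,v} = -1\}.
$$
A refinement $\Sigma'$ of $\Sigma$ gives a toric modification
$\pi \colon Z' \to Z$. We denote by $X' \subseteq Z'$ the proper
transform of $X$, that is, the closure of $X \cap \TT^n$.

\begin{theorem}[{\cite[Thm.~1.1]{HMW}}]
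\label{thm:main}
The following holds for every irreducible non-degenerate toric
complete intersection $X \subseteq Z$.
\begin{enumerate}
\item
Each regular refinement $\Sigma'$ of $\Sigma$ yields an ambient toric
resolution: the induced map $X' \to X$ is a resolution of
singularities.
\item
Assume that $Z_X$ is $\QQ$-Gorenstein. Then $X$ is $\QQ$-Gorenstein
with anticanonical complex $\AAA_X$, in the following sense. For any
refinement $\Sigma'$ of $\Sigma$, each exceptional prime divisor
$E \subseteq X'$ lies in the toric divisor of a unique ray
$\varrho \in \Sigma'$. This ray meets $\partial \AAA_X$ in a point
$v_\varrho'$, and
$$
a(E) \ = \ \frac{\Vert v_\varrho \Vert}{\Vert v_\varrho' \Vert} - 1.
$$
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Cor.~1.2]{HMW}}]
\label{cor:sing}
In the situation of Theorem~\ref{thm:main}~(ii), the variety $X$ is
log terminal. It is terminal if and only if the non-zero lattice points
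of $\AAA_X$ are just the $v_\varrho$ with $\varrho \in \Sigma_X$, and
canonical if and only if they all lie on $\partial \AAA_X$.
Either property holds for $X$ exactly when it holds for $Z_X$.
\end{corollary}

The proof rests on one observation. At a point of $X$, non-degeneracy
allows us to solve the $s$ equations for $s$ coordinates along the
orbit through that point. Forgetting these coordinates is thus an
\'etale map from a neighbourhood in $X$ to a toric variety $Y$
\emph{of the same dimension}. Toric modifications do not affect the
forgotten coordinates. So $X' \to X$ is locally an \'etale base change
of a toric modification of $Y$, and the two have the same
discrepancies. The complete argument is in Section~\ref{sec:charts}.

\begin{remark}
Let us relate this to earlier work.
\begin{enumerate}
\item
The proof in~\cite{HMW} goes through Cox's quotient presentation,
quasismoothness, Tevelev's orbit criterion, the structure theorem of
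tropical geometry, an adjunction formula and canonical divisors adapted
to each cone. We need none of these for Theorem~\ref{thm:main}.
\item
The principle that $X$ looks locally like a toric variety is classical.
Transversality to the orbits and the resolution are due to
Khovanskii~\cite{Kh}; for hypersurfaces in singular toric varieties,
see Batyrev~\cite[Sec.~3]{Ba}. Pulling back toric modifications along
local toric models is the method of toroidal embeddings~\cite{KKMS}.
\item
Closest to our argument is Tevelev's theorem that toric modifications
of sch\"on tropical compactifications are log
crepant~\cite[Thm.~1.4]{Te}. It also leads to the discrepancy formula,
once the multiplication $\TT^n \times X \to Z_X$ is shown to be smooth.
Its proof deduces that the embedding is regular and then uses normal
bundles and log adjunction. Our base change step is modelled
on~\cite[Prop.~2.5]{Te}, but with an \'etale projection in place of the
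multiplication map, these further steps disappear.
\end{enumerate}
\end{remark}

We also simplify the proof of the classification that~\cite{HMW}
derives from Theorem~\ref{thm:main}. Let $Z$ be a fake weighted
projective space, so $\Sigma$ is complete and has $n+1$ rays. Then
$\Cl(Z) = \ZZ \times \Gamma$ with $\Gamma$ finite, and the Cox
coordinates $S_0,\ldots,S_n$ have degrees $w_i = (x_i,\eta_i)$. The
subvariety $X$ is cut out by homogeneous polynomials $g_1,\ldots,g_s$ of
degrees $\mu_1,\ldots,\mu_s$. The word \emph{general} refers to a
suitable non-empty open set of systems with given Newton polytopes.

\begin{theorem}[{\cite[Thm.~1.3]{HMW}}]
\label{thm:list}
Let $X$ be a general toric complete intersection threefold in a fake
weighted projective space. If $X$ is terminal, Fano and not toric,
then, up to isomorphism, it belongs to exactly one of the 42 families
below, numbered as in~\cite{HMW}. In all of them $\mu_j = (d_j,0)$,
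and $-\KKK$ denotes the anticanonical class. The families with
$\Gamma = 0$ are
{\small
$$
\begin{array}{rlcccc}
\toprule
\text{No.} & x_0,\ldots,x_n & d_1,\ldots,d_s & -\KKK & -\KKK^3 & h^0(-\KKK) \\
\midrule
1 & 1,1,1,1,1 & 2 & 3 & 54 & 30 \\
2 & 1,1,1,1,1 & 3 & 2 & 24 & 15 \\
3 & 1,1,1,1,1 & 4 & 1 & 4 & 5 \\
5 & 1,1,1,1,2 & 4 & 2 & 16 & 11 \\
7 & 1,1,1,2,2 & 4 & 3 & 27 & 16 \\
8 & 1,1,1,2,2 & 6 & 1 & 3/2 & 3 \\
11 & 1,1,1,1,3 & 6 & 1 & 2 & 4 \\
12 & 1,1,1,2,3 & 6 & 2 & 8 & 7 \\
13 & 1,1,2,2,3 & 6 & 3 & 27/2 & 9 \\
14 & 1,1,2,3,3 & 6 & 4 & 64/3 & 13 \\
15 & 1,2,2,3,3 & 6 & 5 & 125/6 & 12 \\
16 & 1,1,1,2,4 & 8 & 1 & 1 & 3 \\
18 & 1,2,3,3,4 & 12 & 1 & 1/6 & 1 \\
19 & 1,1,3,4,4 & 12 & 1 & 1/4 & 2 \\
20 & 1,1,2,2,5 & 10 & 1 & 1/2 & 2 \\
21 & 1,1,2,3,6 & 12 & 1 & 1/3 & 2 \\
23 & 1,1,1,4,6 & 12 & 1 & 1/2 & 3 \\
24 & 1,1,2,6,9 & 18 & 1 & 1/6 & 2 \\
25 & 1,1,4,5,10 & 20 & 1 & 1/10 & 2 \\
26 & 1,1,3,8,12 & 24 & 1 & 1/12 & 2 \\
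27 & 1,2,3,10,15 & 30 & 1 & 1/30 & 1 \\
28 & 1,1,6,14,21 & 42 & 1 & 1/42 & 2 \\
29 & 1,1,1,1,1,1 & 2,2 & 2 & 32 & 19 \\
30 & 1,1,1,1,1,1 & 2,3 & 1 & 6 & 6 \\
32 & 1,1,1,2,2,2 & 4,4 & 1 & 2 & 3 \\
36 & 1,2,2,2,3,3 & 6,6 & 1 & 1/2 & 1 \\
37 & 1,1,2,3,3,3 & 6,6 & 1 & 2/3 & 2 \\
38 & 1,2,2,3,3,3 & 6,6 & 2 & 8/3 & 3 \\
39 & 1,1,1,1,1,1,1 & 2,2,2 & 1 & 8 & 7 \\
\bottomrule
\end{array}
$$}%
Each of the other families takes its $x_i$ and $d_j$ from the number
in the column ``as in''. We give $\eta_0,\ldots,\eta_n$ by one string
of digits for each cyclic factor of~$\Gamma$.
{\small
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{rcclccc}
\toprule
\text{No.} & \text{as in} & \Gamma & \eta_0 \ldots \eta_n
& -\KKK & -\KKK^3 & h^0(-\KKK) \\
\midrule
4 & 2 & \ZZ/3 & 00112 & (2,\bar 1) & 8 & 5 \\
6 & 5 & \ZZ/2 & 00111 & (2,\bar 1) & 8 & 5 \\
9 & 7 & \ZZ/2 & 00111 & (3,\bar 1) & 27/2 & 8 \\
10 & 8 & \ZZ/3 & 01201 & (1,\bar 1) & 1/2 & 1 \\
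17 & 16 & \ZZ/2 & 00111 & (1,\bar 1) & 1/2 & 1 \\
22 & 21 & \ZZ/2 & 01101 & (1,\bar 1) & 1/6 & 1 \\
31 & 29 & \ZZ/2 & 000111 & (2,\bar 1) & 16 & 9 \\
33 & 32 & \ZZ/2 & 001011 & (1,\bar 1) & 1 & 1 \\
34 & 32 & \ZZ/2 & 001111 & (1,\bar 0) & 1 & 2 \\
35 & 32 & (\ZZ/2)^2 & 001011,\,010101 & (1,\bar 1,\bar 1) & 1/2 & 0 \\
40 & 39 & \ZZ/2 & 0000111 & (1,\bar 1) & 4 & 3 \\
41 & 39 & (\ZZ/2)^2 & 0000111,\,0011001 & (1,\bar 1,\bar 1) & 2 & 1 \\
42 & 39 & (\ZZ/2)^3 & 0000111,\,0011001,\,0101010
& (1,\bar 1,\bar 1,\bar 1) & 1 & 0 \\
\bottomrule
\end{array}
$$}%
Conversely, each row is realized by non-degenerate toric complete
intersections $X \subseteq Z$. All of these are non-toric terminal Fano
threefolds with the stated invariants. They have $\Cl(X) = \Cl(Z)$ and
Cox ring $\KK[S_0,\ldots,S_n]/\bangle{g_1,\ldots,g_s}$, in which the
$S_i$ are prime and generate minimally.
\end{theorem}

\begin{remark}
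In~\cite{HMW}, the weights are first bounded and the candidates are
then enumerated and tested with Magma. Our proof needs no computer.
It uses the age criterion~\cite[Thm.~4.11]{Re}, see also~\cite{Gh}
for fake weighted projective spaces. Sorting the weights by the
smallest exponents and passing to quotients of $\Gamma$ also occur in
the Gorenstein classification of Hausen and Wei\ss~\cite{HaWe}, and
the exponents are used to bound the torsion already
in~\cite[Lemma~5.2]{HMW}. For related lists of weighted complete
intersections and their quotients, see~\cite{IF,CCC,Ca,Khr}.
\end{remark}

\tableofcontents

\section{Background on toric varieties and \'etale maps}

We work over an algebraically closed field $\KK$ of characteristic zero
and write $T_1,\ldots,T_n$ for the coordinates of
$\TT^n = (\KK^*)^n$. The two reminders below list the textbook facts
entering the proof of Theorem~\ref{thm:main}; see~\cite{CLS} for the
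first and~\cite[Ch.~I, \S 3]{Mi} for the second.

\begin{reminder}
\label{rem:toric}
Let $Z$ be the toric variety of a fan $\Sigma$ in $\ZZ^n$.
\begin{enumerate}
\item
A cone $\sigma \in \Sigma$ gives an affine chart $Z_\sigma$, whose
functions are spanned by the monomials $T^\nu$ with
$\nu \in \sigma^\vee \cap \ZZ^n$, and an orbit $O_\sigma$, which lies
in the closure of every orbit of $Z_\sigma$. On $O_\sigma$, the
monomials with $\nu \notin \sigma^\perp$ vanish and the others stay
linearly independent.
\item
If $\sigma \subseteq \QQ^k \times \{0\}$, then
$Z_\sigma = Y \times \TT^{n-k}$, where $Y$ is the toric variety of
$\sigma$ in $\ZZ^k$. If moreover $k = \dim(\sigma)$, then $O_\sigma$ is
the product of a point and $\TT^{n-k}$.
\item
Along the toric divisor $D_\varrho$ of a ray $\varrho$, the monomial
$T^\nu$ has order $\bangle{\nu,v_\varrho}$ and the form
$dT_1/T_1 \wedge \ldots \wedge dT_n/T_n$ has order $-1$.
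\item
A toric modification is proper, maps orbits onto orbits and is an
isomorphism over the union of the orbits of codimension at most one.
Every fan has a regular refinement, which may be chosen to contain a
prescribed ray of its support. A regular fan defines a smooth variety
whose toric divisors have simple normal crossings.
\end{enumerate}
\end{reminder}

\begin{reminder}
\label{rem:etale}
Let $Y$ be a normal variety.
\begin{enumerate}
\item
(Jacobian criterion.) Given regular functions $h_1,\ldots,h_s$ on
$Y \times \TT^s$, their zero scheme is \'etale over $Y$ wherever the
Jacobian determinant with respect to the coordinates of $\TT^s$ is
non-zero.
\item
\'Etale maps are open, have finite fibres and are stable under base
change. If $W \to Y$ is \'etale, then $W$ is normal, in particular
reduced, and $W$ is smooth if $Y$ is. Each prime divisor of $W$ dominates
a prime divisor of $Y$, and pulling back preserves the orders of rational
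functions and of rational top degree forms along these divisors.
\end{enumerate}
\end{reminder}

\section{Laurent systems and the anticanonical complex}
\label{sec:charts}

In this section we construct the \'etale charts and then prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:sing}.
We start with Khovanskii's condition~\cite{Kh}.

\begin{definition}
\label{def:system}
Let $F = (f_1,\ldots,f_s)$ be a system of non-zero Laurent polynomials
in $T_1,\ldots,T_n$ with Newton polytopes $B_1,\ldots,B_s$.
\begin{enumerate}
\item
For $v \in \QQ^n$, let $f_j^v$ be the sum of those terms of $f_j$ whose
exponents minimize $\bangle{\,\cdot\,,v}$ on $B_j$. The systems
$F^v = (f_1^v,\ldots,f_s^v)$ are the \emph{face systems} of $F$.
\item
$F$ is \emph{non-degenerate} if the Jacobian matrix of each $F^v$ has
rank $s$ at all zeros of $F^v$ in $\TT^n$.
\item
An \emph{$F$-fan} is a fan $\Sigma$ refining the normal fan of
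$B_1 + \ldots + B_s$. In its toric variety $Z$, we set
$X := X_1 \cap \ldots \cap X_s$, where $X_j$ is the closure of
$V(f_j) \subseteq \TT^n$.
\end{enumerate}
\end{definition}

From now on, $F$ is non-degenerate and $\Sigma$ is an $F$-fan.
Neither property depends on the choice of a lattice basis.

\begin{construction}
\label{constr:local}
Let $\sigma \in \Sigma$. Since $\Sigma$ is an $F$-fan, each $B_j$ has a
vertex $\nu_j$ at which all $v \in \sigma$ attain their minimum on $B_j$.
Thus
$$
h_j \ := \ T^{-\nu_j} f_j
$$
is regular on $Z_\sigma$. Having a non-zero constant term, $h_j$ vanishes
identically on no orbit. So its zero set contains no toric divisor and
therefore equals $X_j \cap Z_\sigma$.

Choose a lattice basis such that $\sigma$ spans $\QQ^k \times \{0\}$,
and take $v$ in the relative interior of $\sigma$. By
Reminder~\ref{rem:toric}~(i), the restriction of $h_j$ to
$O_\sigma = \TT^{n-k}$ is $T^{-\nu_j} f_j^v$, a Laurent polynomial in
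$T_{k+1},\ldots,T_n$ alone. Monomial factors do not change the rank of
the Jacobian matrix at a common zero. Hence non-degeneracy gives
\begin{equation}
\label{eq:rank}
\rank \left( \frac{\partial h_j}{\partial T_i}(z) \right)_{j \le s,\ i > k}
\ = \ s
\qquad \text{for all } z \in X \cap O_\sigma.
\end{equation}
\end{construction}

\begin{proposition}
\label{prop:chart}
Let $z \in X \cap O_\sigma$. In a suitable lattice basis we have
$\sigma \subseteq \QQ^{n-s} \times \{0\}$, hence
$Z_\sigma = Y \times \TT^s$, and $z$ has an open neighbourhood
$W \subseteq X \cap Z_\sigma$ with the following properties.
\begin{enumerate}
\item
The projection $q \colon W \to Y$ is \'etale, and its image meets every
orbit of $Y$.
\item
Let $\pi \colon Z' \to Z$ be given by a refinement $\Sigma'$, and let
$\psi \colon Y' \to Y$ be given by the cones of $\Sigma'$ inside
$\sigma$. Then $W' := \pi^{-1}(W)$ is an open subvariety of $X'$,
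and the projection $q'$ fits into a cartesian square
$$
\xymatrix{
W' \ar[r]^{q'} \ar[d]_{\pi} & Y' \ar[d]^{\psi} \\
W \ar[r]_{q} & Y.
}
$$
In particular, $q'$ is \'etale and its image meets every orbit of $Y'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~(\ref{eq:rank}) we have $k \le n-s$, and we can permute
$T_{k+1},\ldots,T_n$ so that the minor of the last $s$ variables is
non-zero at $z$. Let $W$ be the part of the zero scheme of
$h_1,\ldots,h_s$ where this minor is non-zero. By the Jacobian criterion,
$W$ is \'etale over $Y$. Thus it is reduced and hence an open subvariety
of $X$. The open set $q(W)$ contains the point $q(z)$ of the closed orbit
of $Y$, so it meets all orbits. This proves~(i).

Over $Z_\sigma$, the map $\pi$ is
$\psi \times \mathrm{id} \colon Y' \times \TT^s \to Y \times \TT^s$.
So the scheme $\pi^{-1}(W)$ equals $W \times_Y Y'$ and is \'etale over
$Y'$. Consequently, it is reduced, and the preimage $W \cap \TT^n$ of the
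torus of $Y'$ is dense in it. Thus it lies in $X'$, and it is open there
because $\pi(X') \subseteq X$. This proves~(ii).
\end{proof}

By~(i), the variety $X$ is normal of pure dimension $n-s$, the subset
$X \cap \TT^n$ is dense, and $\Sigma_X$ is a fan whose cones have
dimension at most $n-s$. As the sets $W'$ cover $X'$, we see from~(ii)
that $X'$ is normal as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $X' \to X$ is proper and birational. If $\Sigma'$ is regular,
then every $Y'$ is smooth, hence so is every $W'$. This gives~(i).

For~(ii), fix a chart as in Proposition~\ref{prop:chart}. We may take
$u_\sigma \in \QQ^{n-s} \times \{0\}$. Choose $m \in \ZZ_{>0}$ with
$mu_\sigma$ integral and consider on $Y$ the form and the function
$$
\omega \ := \ \frac{dT_1}{T_1} \wedge \ldots \wedge
\frac{dT_{n-s}}{T_{n-s}},
\qquad\qquad
\chi \ := \ T^{m u_\sigma}.
$$
Reminder~\ref{rem:toric}~(iii) gives $m \ddiv(\omega) = \ddiv(\chi)$
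on $Y$. Define $K_X$ and $K_{X'}$ by the rational form $q^*\omega$;
the choice of the form has no effect on discrepancies. As $q$ is \'etale,
$mK_X = \ddiv(q^*\chi)$ holds on $W$. Since the charts cover $X$, we
conclude that $X$ is $\QQ$-Gorenstein.

Now let $E \subseteq X'$ be an exceptional prime divisor and choose the
chart such that $W'$ meets $E$. Since $E$ is disjoint from $\TT^n$, it
dominates a toric divisor $D_\varrho \subseteq Y'$, where
$\varrho \in \Sigma'$ and $\varrho \subseteq \sigma$. The generic point
of $E$ then lies in the orbit of $\varrho$ in $Z'$, which shows the
uniqueness of $\varrho$. As $q'$ is \'etale and
$q \circ \pi = \psi \circ q'$, we can compute on $Y'$:
\begin{equation}
\label{eq:disc}
a(E)
\ = \ \ord_{D_\varrho}(\omega) - \frac{1}{m} \ord_{D_\varrho}(\chi)
\ = \ -1 - \bangle{u_\sigma,v_\varrho}.
\end{equation}
This is the desired formula, because
$v_\varrho = -\bangle{u_\sigma,v_\varrho} \, v_\varrho'$.
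\end{proof}

Only the cones of $\Sigma_X$ entered the argument, so it applies equally
to toric modifications that are given just over $Z_X$.

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
The three properties can be tested on any one resolution whose
exceptional divisors have simple normal crossings~\cite[Sec.~2.3]{KM}.
By Proposition~\ref{prop:chart}~(ii), each regular refinement $\Sigma'$
provides such a resolution. The rays of $\Sigma$ carry no exceptional
divisors, by Reminder~\ref{rem:toric}~(iv). Every other ray
$\varrho \in \Sigma'$ inside a cone $\sigma \in \Sigma_X$ does: in a
chart for $\sigma$, the divisor $(q')^{-1}(D_\varrho)$ is non-empty and
maps into $q^{-1}(\psi(D_\varrho))$, which has codimension at least two.
Moreover, any lattice vector $v \ne 0$ spans a ray of some regular
$\Sigma'$. As $u_\sigma$ is negative on $\sigma \setminus \{0\}$, the
assertions on $X$ follow from~(\ref{eq:disc}). The same formula gives
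the discrepancies of a toric resolution of $Z_X$, whence the last claim.
\end{proof}

\section{Complete intersections in fake weighted projective spaces}

We translate Theorem~\ref{thm:list} into arithmetic. Let $Z$ be a fake
weighted projective space of dimension $n = s+3$ with primitive
generators $v_0,\ldots,v_n$. Recall from~\cite[Ch.~2]{ADHL} that
$$
K \ := \ \Cl(Z)
\ = \ \ZZ^{n+1} / \{(\bangle{\nu,v_i})_i; \ \nu \in \ZZ^n\}
\ \cong \ \ZZ \times \Gamma.
$$
The classes $w_i = (x_i,\eta_i)$ of the basis vectors may be assumed to
satisfy $0 < x_0 \le \ldots \le x_n$. Any $n$ of them generate $K$, and
all such data come from a fake weighted projective space. There is a
geometric quotient $\varphi \colon \KK^{n+1} \setminus \{0\} \to Z$ by
$H := \Spec \KK[K]$, with
$\varphi^* T^\nu = \prod_i S_i^{\bangle{\nu,v_i}}$.

\begin{construction}
\label{constr:hom}
Let $X \subseteq Z$ be a non-degenerate toric complete intersection
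threefold. Write $\varphi^* f_j$ as a Laurent monomial times a polynomial
$g_j$ that is divisible by no variable. Then $g_j$ is homogeneous, say
of degree $\mu_j \in K$ with $\ZZ$-part $d_j$, and it is not constant
because $X \ne \emptyset$. For $\sigma \in \Sigma$, we obtain $g_j$ from
$\varphi^* h_j$ by multiplying with a monomial in the $S_i$ with
$v_i \notin \sigma$. For the maximal cones, the constant term of $h_j$
thus shows that $g_j$ contains a power of each variable. So every $\mu_j$
is a positive multiple of every $w_i$.

Conversely, given such $\mu_j$, take general polynomials $g_j$ of these
degrees. Dividing each by its pure power of $S_0$ gives Laurent
polynomials $f_j$ whose Newton polytopes are simplices with normal fan
$\Sigma$. By Bertini's theorem, applied to the finitely many face
systems, they form a non-degenerate system.
\end{construction}

The class group is found in the way customary for weighted complete
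intersections, by Grothendieck's theorem: a noetherian local complete
intersection ring is factorial if its localizations at all primes of
height at most three are~\cite[Exp.~XI, Cor.~3.14]{SGA2}.

\begin{proposition}
\label{prop:cox}
For $X \subseteq Z$ as in Construction~\ref{constr:hom}, put
$R := \KK[S_0,\ldots,S_n]/\bangle{g_1,\ldots,g_s}$.
\begin{enumerate}
\item
$X$ is irreducible, and $\Sigma_X$ consists of all cones of dimension at
most three.
\item
$X$ has class group $K$ and Cox ring $R$, and the $S_i$ are prime in $R$.
If $s \ge 1$ and $\mu_j \ne w_i$ for all $i,j$, then the $S_i$ generate
$R$ minimally and $X$ is not toric.
\item
We have $-\KKK = \sum w_i - \sum \mu_j$. With
$\kappa := \sum x_i - \sum d_j$, the variety $X$ is Fano if and only if
$\kappa > 0$, and
$$
-\KKK^3 \ = \ \frac{\kappa^3 \, d_1 \cdots d_s}{|\Gamma| \, x_0 \cdots x_n},
\qquad\qquad
h^0(-\KKK) \ = \ \dim R_{-\KKK}.
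$$
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\varphi$ sends each $\TT^{n+1}$-orbit other than the origin
submersively onto some $O_\sigma$. By~(\ref{eq:rank}), the restrictions
of the $g_j$ to this orbit have independent differentials at their
common zeros. So $R$ and $R/\bangle{S_i}$ are complete intersections of
dimension four and three, smooth away from the origin. By Serre's
criterion they are normal. Being positively graded, they have connected
spectra and hence are domains. Thus $X$ is irreducible and the $S_i$
are prime.

For a three-dimensional cone $\sigma$, the $g_j$ and the $S_i$ with
$v_i \in \sigma$ are $n$ polynomials in $n+1$ variables vanishing at the
origin. So they have a further common zero, which means that $\sigma$ is
a face of a cone of $\Sigma_X$. Now~(i) follows from
Proposition~\ref{prop:chart}.

Let $\mathfrak{m} \subseteq R$ be the ideal of the origin.
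Grothendieck's theorem shows that $R_{\mathfrak{m}}$ is factorial.
So is $R$, because $\Cl(R) = \Cl(R_{\mathfrak{m}})$ holds for positively
graded normal domains~\cite[Cor.~10.3]{Fo}. Let $Z^\circ \subseteq Z$ be
the union of the orbits of codimension at most one. Over $Z^\circ$, the
map $\varphi$ is a principal $H$-bundle, and $X \setminus Z^\circ$ has
codimension at least two in $X$ by Proposition~\ref{prop:chart}.
Hence the divisors on $X$ correspond to the $H$-invariant divisors on
$\Spec R$. Each of the latter is the divisor of a homogeneous rational
function, unique up to a scalar, and the principal divisors of $X$ belong
to the functions of degree zero. This identifies $\Cl(X)$ with $K$ and
the sections of a class $w$ with $R_w$, so $R$ is the Cox ring;
compare~\cite[Sec.~1.6]{ADHL}. If $\mu_j \ne w_i$ for all $i,j$, then
no $g_j$ has a linear term, and the $S_i$ form a basis of
$\mathfrak{m}/\mathfrak{m}^2$. For $s \ge 1$, the ring $R$ is then
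singular, whereas a complete toric variety has a polynomial Cox ring.
This proves~(ii).

Adjunction for the smooth varieties $X \cap Z^\circ \subseteq Z^\circ$
gives $-\KKK$. A class of $K$ is ample if and only if its $\ZZ$-part is
positive. Finally, $S_i \mapsto S_i^{x_i}$ defines a finite map
$\PP^n \to Z$ of degree $|\Gamma| x_0 \cdots x_n$, and the pull back of a
class has its $\ZZ$-part as degree. This yields $-\KKK^3$.
\end{proof}

Given a homomorphism $\alpha \colon K \to \QQ/\ZZ$, represent
$\alpha(w_i)$ by $0 \le c_i < 1$. We call $c = (c_0,\ldots,c_n)$ the
\emph{word} of $\alpha$. In these terms, Corollary~\ref{cor:sing} becomes
the age criterion.

\begin{lemma}
\label{lem:age}
The threefold $X$ is terminal if and only if
\begin{enumerate}
\item[(T)]
every word $c \ne 0$ with at most three non-zero entries has
$\sum c_i > 1$.
\end{enumerate}
Moreover, condition \textup{(T)} implies
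\begin{enumerate}
\item[(G)]
every word $c \ne 0$ has at least three non-zero entries; equivalently,
any $s+2$ of the $w_i$ generate $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cox}~(i), the points of $\AAA_X$ other than $0$
and the $v_i$ are the sums $\sum c_iv_i$ with $0 \le c_i < 1$,
$\sum c_i \le 1$ and one, two or three non-zero $c_i$. Such a point is
integral if and only if $\sum c_i \bangle{\nu,v_i} \in \ZZ$ for all
$\nu \in \ZZ^n$, which says that $c$ is a word. So the first claim is
Corollary~\ref{cor:sing}. For the second, note that the entry sums for
$\alpha$ and $-\alpha$ add up to the number of non-zero entries.
\end{proof}

\section{The terminal Fano threefolds}

It remains to solve the arithmetic problem. Let $s \ge 1$ and $n = s+3$.
We call data $(K; w_0,\ldots,w_n; \mu_1,\ldots,\mu_s)$ as above
\emph{admissible} if they satisfy (T) and
\begin{enumerate}
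\item[(D)] $\mu_j \in \ZZ_{\ge 2} \cdot w_i$ for all $i,j$,
\item[(F)] $d_1 + \ldots + d_s < x_0 + \ldots + x_n$.
\end{enumerate}
We determine first the $\ZZ$-parts and then the torsion. Throughout, set
$$
x := (x_0,\ldots,x_n),
\qquad
d := \gcd(d_1,\ldots,d_s),
\qquad
l_i := d/x_i \in \ZZ.
$$
The fractional parts of any rational multiple of $x$ form a word.
By~(G), no prime divides $s+2$ of the $x_i$.

\begin{lemma}
\label{lem:weights}
For admissible data, the $x_i$ and $d_j$ are as in the first table of
Theorem~\ref{thm:list}.
\end{lemma}

\begin{proof}
Put $y := x_n$. Each $d_j$ is a multiple of $y$, and
$2sy \le \sum d_j < (s+4)y$. Thus either $s = 1$, or the $d_j$ are
$(2y,2y)$, $(2y,3y)$ or $(2y,2y,2y)$. For $y = 1$, the latter three
cases give Nos.~29, 30 and~39. For $y > 1$, at least three $x_i$ are
smaller than $y$. Then $\sum x_i \le 3y + 3 \cdot y/2$ in the case
$(2y,3y)$ and $\sum x_i \le 4y + 3 \cdot 2y/3$ in the case $(2y,2y,2y)$.
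Both contradict~(F).

\smallskip
\emph{The case $(2y,2y)$ with $y > 1$.}
Here (F) reads $\sum 1/l_i > 2$. Any four $x_i$ are coprime, so any four
$l_i$ have least common multiple $2y$. One, two or three of the $x_i$
equal $y$.

If only one does, then $1/l_0 + \ldots + 1/l_4 > 3/2$ forces four $l_i$
to be $3$, and we get the absurdity $2y = 3$.
If two do, then $1/l_0 + \ldots + 1/l_3 > 1$ forces $l_3 = 3$ and
$l_2 \in \{3,4\}$. So $x$ ends in $2,2,3,3$ or in $3,4,6,6$. In the first
case, (F) and coprimality give No.~36. In the second, coprimality gives
$x_0 = x_1 = 1$, and (F) fails.
If three do, then $x_0,x_1,x_2$ divide $2y$ and are coprime to $y$, so
they lie in $\{1,2\}$. By~(F), their sum exceeds $y$. This leaves
Nos.~32, 37, 38 and $x = (2,2,2,y,y,y)$ with $y = 3,5$. For these last two
vectors, the word $\frac{1}{y}(1,1,1,0,0,0)$ violates~(T).

\smallskip
\emph{The case $s = 1$.}
We have $2 \le l_4 \le l_3$, and (F) implies $1/l_4 + 4/l_3 > 1$.
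This leaves the eleven pairs $(l_4,l_3)$ in the table below. Put
$m := \lcm(l_3,l_4)$, $a := m/l_3$ and $b := m/l_4$. With
$r := \gcd(x_3,x_4)$, we obtain
$$
x \ = \ (x_0,x_1,x_2,ar,br), \qquad d \ = \ mr.
$$
As any three $x_i$ are coprime, $r$ is coprime to $x_0x_1x_2$.
Thus $x_0,x_1,x_2$ divide $m$, and no prime divides three of
$x_0,x_1,x_2,a,b$. The triples with these two properties are the
$(1,1,x_2)$ with $x_2 \mid m$ and those listed as ``further triples''.
Moreover,
$$
\frac{x_2}{a} \ \le \ r \ < \ \frac{x_0+x_1+x_2}{\delta},
\qquad\qquad
\delta \ := \ \max(1,\, m-a-b).
$$
Indeed, the lower bound says $x_2 \le x_3$. The upper bound is (F) if
$m > a+b$. Otherwise it is trivial for $r=1$ and follows from (T),
applied to $x/r$, for $r>1$. The last column lists the triples for which
this interval contains integers coprime to $x_0x_1x_2$, followed in
brackets by these integers.
{\small
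$$
\setlength{\arraycolsep}{4pt}
\begin{array}{cccll}
\toprule
l_4,l_3 & a,b,m & \delta & \text{further triples} & x_0x_1x_2\,[r] \\
\midrule
2,2 & 1,1,2 & 1 & 122 & 111\,[1,2],\ 112\,[3],\ 122\,[3] \\
2,3 & 2,3,6 & 1 & 123 & 111\,[1,2],\ 112\,[1,3],\ 113\,[2^*,4], \\
 & & & & 116\,[5^*,7],\ 123\,[5] \\
2,4 & 1,2,4 & 1 & \text{none} & 111\,[1,2],\ 112\,[3],\ 114\,[5] \\
2,5 & 2,5,10 & 3 & 125 & 112\,[1] \\
2,6 & 1,3,6 & 2 & 122,\,123,\,126,\,223 & 111\,[1] \\
2,7 & 2,7,14 & 5 & 127 & \text{none} \\
3,3 & 1,1,3 & 1 & 133 & 111\,[1,2],\ 113\,[4],\ 133\,[4^*,5^*] \\
3,4 & 3,4,12 & 5 & 123,\,134 & 123\,[1] \\
3,5 & 3,5,15 & 7 & 135 & \text{none} \\
4,4 & 1,1,4 & 2 & 122,\,124,\,144 & 111\,[1] \\
4,5 & 4,5,20 & 11 & 125,\,145 & \text{none} \\
\bottomrule
\end{array}
$$}%
The four starred solutions violate~(T): take the word of $x/3$ for
$(1,1,3,4,6)$, $(1,1,6,10,15)$ and $(1,3,3,4,4)$, and that of $2x/5$ for
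$(1,3,3,5,5)$. The other 22 solutions are the hypersurfaces of the first
table of Theorem~\ref{thm:list}.
\end{proof}

\begin{lemma}
\label{lem:torsion}
Up to renumbering and automorphisms of $K$, all admissible data with
$\Gamma \ne 0$ occur in the second table of Theorem~\ref{thm:list}.
\end{lemma}

\begin{proof}
We refer to the $\ZZ$-parts by their numbers in the first table. In all
cases $x_0 = 1$, so we can split $K$ such that $\eta_0 = 0$. Then (D)
gives $\mu_j = (d_j,0)$ and $l_i \eta_i = 0$. In particular,
$d\,\Gamma = 0$.

Consider a prime $p$ and a surjection $\Gamma \to \FF_p$; note that
$p \mid d$. Let $\bar x, \bar\eta \in \FF_p^{n+1}$ and
$\bar w_i = (\bar x_i,\bar\eta_i) \in \FF_p^2$ be the reductions.
Every linear combination of $\bar x$ and $\bar\eta$, divided by $p$, is a
word. If $p \nmid l_i$, then $\bar w_i = 0$. Suppose that $t_0$ of the
$\bar w_i$ vanish and that the others occupy $t$ lines through the
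origin. By~(G), each such line contains at most $s+1$ of the $\bar w_i$.
Thus $s+4-t_0 \le t(s+1-t_0)$, that is,
\begin{equation}
\label{eq:lines}
(t-1)(s+1-t_0) \ \ge \ 3.
\end{equation}
Here $t \le p+1$. Equality requires an index $i$ with $\bar x_i = 0$ and
$\bar\eta_i \ne 0$, and hence $p^2 \mid x_il_i = d$.

\smallskip
\emph{Step 1: the possible primes for $s=1$.}
For $p = 2$, inequality~(\ref{eq:lines}) forces $t_0 = 0$ and $t = 3$.
So all $l_i$ and some $x_i$ are even, which singles out Nos.~5, 7, 16
and~21. If $p$ is odd and $t_0 = 0$, then $p$ divides all $l_i$, which
gives $p=3$ and Nos.~2 and~8. Otherwise $t_0 = 1$ and $t = 4$, so
$p \ge 5$, or $p = 3$ and $9 \mid d$. For $p \ge 5$, Nos.~25, 27 and~28
have $\bar w_3 = \bar w_4 = 0$. So we are left with No.~24 for $p=3$ and
No.~20 for $p=5$.

We exclude these two. In both, $\bar w_4 = 0$, the other $\bar w_i$ are
pairwise independent, and we may scale so that $\bar\eta_1 = 1$.
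For No.~24, we get $\bar x = 11200$ and $\bar\eta = 01110$ or $01120$.
Then (T) fails for $\bar\eta$ or for $\bar x - \bar\eta = 10110$,
respectively. For No.~20, we get $\bar x = 11220$ and, up to swapping
$w_2$ and $w_3$, one of $\bar\eta = 01130$, $01140$, $01340$. Then (T)
fails for $\bar\eta$, for $\bar x - \bar\eta = 10130$ or for
$\bar x + \bar\eta = 12010$, respectively.

\smallskip
\emph{Step 2: the data for $s=1$.}
By Step~1, $\Gamma$ is a $p$-group with $p \le 3$. If it were not cyclic,
then (G) would give five vectors in $\FF_p^3$, any three of which form a
basis. Up to scaling, we could take four of them to be the unit vectors
and $(1,1,1)$. The fifth would need three distinct non-zero coordinates,
which is impossible. So $\Gamma$ is cyclic. For $p = 3$, we infer
$|\Gamma| = 3$ from $d \mid 6$. For $p = 2$, the weight $x_4$ is even and
$\bar w_4 \ne 0$. So $\eta_4$ generates $\Gamma$, and $l_4 = 2$ gives
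$|\Gamma| = 2$. We are free to scale $\bar\eta$, to add multiples of
$\bar x$ to it and to permute indices of equal weight.

Let $p = 2$. Then $\bar\eta_i = 1$ for even $x_i$, and on the indices
with odd $x_i$ each value of $\bar\eta_i$ occurs at most twice. So
Nos.~5, 7, 16 lead to Nos.~6, 9, 17. From No.~21 we obtain No.~22 or
$\bar\eta = 00111$. In the latter case, $x/4 + \bar\eta/2$ gives the word
$\frac14(1,1,0,1,0)$, violating~(T).

Let $p = 3$. Each slope $\bar\eta_i/\bar x_i \in \FF_3$ occurs at most
twice, and we can permute the three slopes at will. So No.~2 leads to
No.~4, and No.~8 leads to No.~10 if $w_0,w_1,w_2$ are distinct. If they
are not, then we may assume $\bar\eta = 00111$ or $00121$, and (T) fails
for $\bar\eta$ or for $\bar x - \bar\eta = 11001$, respectively.

\smallskip
\emph{Step 3: the data for $s \ge 2$.}
No.~30 has $d = 1$ and thus $\Gamma = 0$. Nos.~36 to~38 have $d = 6$,
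hence $t \le p$. Moreover, they have $t_0 \ge 1$ for $p = 2$ and
$t_0 \ge 2$ for $p = 3$, contradicting~(\ref{eq:lines}). For Nos.~29, 32
and~39, we have $l_3 = \ldots = l_n = 2$, and $\eta_3,\ldots,\eta_n$
generate $\Gamma$ by~(G) and $\eta_0 = 0$. So $\Gamma = (\ZZ/2)^e$.
The data are then determined by the $(e+1)$-dimensional space
$C \subseteq \FF_2^{n+1}$ spanned by $\bar x$ and the $e$ torsion rows.
By~(G), every non-zero vector of $C$ has at least three ones.

For No.~29, each vector of $C$ other than $0$ and $\bar x$ has exactly
three ones. The sum of two of them has an even number of ones, so it is
$0$ or $\bar x$. Thus $e = 1$, and we obtain No.~31.

For No.~39, each non-zero class of $C/\bangle{\bar x}$ contains exactly
one vector with three ones, the other vector having four. Any two of
these triples share exactly one index, as their sum must have four ones.
Counting pairs of indices gives $3(2^e-1) \le 21$, so $e \le 3$. Three
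triples through a common index add up to $\bar x$, so their classes are
dependent. Hence, for each $e$, a basis of triples is unique up to
renumbering, and we obtain Nos.~40, 41 and~42.

For No.~32, we have $\bar x = 111000$. Represent each non-zero class of
$C/\bangle{\bar x}$ by the vector $\bar\eta$ with at most one $1$ in its
left half. If $\bar\eta = 000111$, then $x/4 + \bar\eta/2$ gives the word
$\frac14(1,1,1,0,0,0)$, violating~(T). So the left half has exactly one
$1$, and the right half at least two. It follows that distinct classes
differ in both halves, and $e \le 2$. For $e = 1$ we obtain Nos.~33
and~34. For $e = 2$, the three right halves add up to zero, so they are
$011$, $101$ and $110$. This is No.~35.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $X \subseteq Z$ be general, terminal, Fano and not toric.
If $\mu_j = w_i$ for some $i,j$, then we solve $g_j = 0$ for $S_i$ and
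substitute into the other equations. By~(G), the remaining generator
degrees define a fake weighted projective space of dimension $n-1$.
The new equations are again general, because the terms of the old ones
not involving $S_i$ were arbitrary. As $X$ is not toric, this process
stops with $s \ge 1$. Then the data are admissible by
Construction~\ref{constr:hom}, Proposition~\ref{prop:cox} and
Lemma~\ref{lem:age}. By Lemmas~\ref{lem:weights} and~\ref{lem:torsion},
they occur in the tables.

Conversely, all 42 rows satisfy (D) and (F). They also satisfy~(G).
Indeed, it suffices to look at words of prime order $p$. These come from
the span over $\FF_p$ of $\bar x$ and, if $p$ divides $|\Gamma|$, the
listed strings, and no non-zero vector of that span has fewer than three
non-zero entries.

To verify~(T), let $I$ be a set of three indices. The words supported on
$I$ come from the characters of
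$$
K_I \ := \ K / \bangle{w_i; \ i \notin I}.
$$
By~(G), each single $w_i$ with $i \in I$ generates $K_I$. If two of these
three generators add up to zero, then each non-zero word supported on $I$
has two entries with sum $1$ and a positive third entry, as required.
This is automatic for $|K_I| \le 2$. Now, $K_I$ has order
$\gcd(x_i; \ i \notin I)$ if $\Gamma = 0$, and it is a quotient of
$\Gamma$ if $x_i = 1$ for some $i \notin I$. With this, one reads off all
cases with $|K_I| \ge 3$, up to the order of the indices and the choice
of a generator:
{\small
$$
\begin{array}{ccl}
\toprule
K_I & w_i,\ i \in I & \text{Nos.} \\
\midrule
\ZZ/3 & 1,1,2 & 4, 10, 14, 15, 18, 21, 22, 24, 26, 27, 28, 37, 38 \\
\ZZ/4 & 1,1,3 & 9, 19, 22, 26, 34 \\
\ZZ/5 & 1,1,4 & 25 \\
\ZZ/5 & 1,2,3 & 27 \\
\ZZ/7 & 1,1,6 & 28 \\
\bottomrule
\end{array}
$$}%
In each line the last two generators add up to zero. So (T) holds.

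Construction~\ref{constr:hom} now realizes each row, Lemma~\ref{lem:age}
gives terminality, and Proposition~\ref{prop:cox} gives the other
properties and the invariants. Here $h^0(-\KKK)$ is the number of
monomials of degree $-\KKK$, except that we subtract $5$ for No.~1 and
$2$ for No.~29 to account for the relations.

Finally, $X$ determines $K = \Cl(X)$ and the graded ring $R$, hence also
the degrees $w_i$ of its minimal generators. The only rows sharing
$\Gamma$ and $x$ are Nos.~1, 2, 3, Nos.~7, 8, Nos.~29, 30 and Nos.~33, 34.
Within each of these groups, $h^0(-\KKK)$ takes distinct values. So no
variety belongs to two of the families.
\end{proof}

\end{document}
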